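# Almost every orbit of a nonautonomous monotone system: stability, order and symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a counterpart of Hirsch's generic convergence theorem for smooth, dissipative, strongly monotone systems with arbitrary time dependence. The orbits with positive Lyapunov exponent meet every ordered line in a set of Hausdorff dimension zero. Among any $N+1$ of the remaining orbits, two become ordered or merge exponentially, where $N$ depends only on the system. Consequently almost every orbit inherits every compact connected symmetry group. Over an ergodic base, its statistics are carried by finite invariant multigraphs. We also obtain symmetry and monotonicity of almost every localized solution of reaction–diffusion equations on $\mathbb R^d$. Finally, "almost every" cannot be replaced by "generic": we construct an almost periodically forced Allen–Cahn equation for which almost every solution becomes homogeneous, but a residual set of solutions does not.

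## 1. Introduction

### Previous results

For autonomous and periodic strongly monotone systems, typical orbits are understood.

* Generic orbits of semiflows approach equilibria (Hirsch [Hi], Poláčik [P1], Smith–Thieme [ST]).
* Generic orbits of smooth maps converge to cycles (Poláčik–Tereščák [PT1]), of bounded period (Hess–Poláčik [HP]).
* Generic orbits inherit compact connected symmetry groups (Mierczyński–Poláčik [MP], Takáč [T]).
* The convergence and symmetry statements also hold in the measure-theoretic sense of prevalence (Enciso–Hirsch–Smith [EHS], Wang–Yao–Zhang [WYZ]).

Shen and Yi [SY] showed that generic convergence fails under almost periodic forcing, even if almost automorphic limits are allowed. The nonperiodic theory has therefore *assumed* stability.

* Linearly stable minimal sets over an almost periodic base are almost automorphic [SY, WY].
* Stable almost automorphic solutions of Neumann problems on convex domains are homogeneous [SY].
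* Uniformly stable orbits are asymptotically symmetric (Wang [W]).
* Uniformly stable 1-covers of a minimal base are symmetric or monotone under a connected group (Cao–Gyllenberg–Wang [CGW], the starting point of this paper).

These results do not say whether a typical orbit satisfies their hypotheses. Reflection methods allow general time dependence, but require positivity or a reflection inequality for the data [P2, FSW]. To my knowledge there has been no general theorem on typical orbits beyond periodic forcing. We prove one, assuming neither stability nor recurrence.

### Setting

Let $X$ be a separable Banach space ordered by a closed convex pointed cone $X_+$ with nonempty interior. Write $x<y$ if $y-x\in X_+\setminus\{0\}$, and $x\ll y$ if $y-x\in\operatorname{int}X_+$. Let $\theta$ be any homeomorphism of a compact metric space $\Omega$, and consider

$$\Theta(\omega,x)=(\theta\omega,F_\omega x),\qquad x_n=F^n_\omega x=F_{\theta^{n-1}\omega}\circ\dots\circ F_\omega (x).$$

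We make the usual assumptions of the smooth theory.

**(H1)** Each $F_\omega:X\to X$ is $C^1$. Both $F_\omega x$ and $DF_\omega(x)$, the latter in operator norm, are continuous in $(\omega,x)$.

**(H2)** Each $DF_\omega(x)$ is compact and strongly positive: $h>0$ implies $DF_\omega(x)h\gg0$.

**(H3)** There is a compact $K\subset X$ such that, for each bounded $B\subset X$, we have $F_\omega^nB\subset K$ for all $\omega$ and all $n\ge n(B)$.

Skew-product semiflows are included through their time-one maps. Put

$$\lambda(\omega,x)=\limsup_{n\to\infty}\frac1n\log\|DF^n_\omega(x)\|,\qquad E_\omega=\{x:\lambda(\omega,x)>0\}.$$

The set $E_\omega$ is Borel. We call points outside it, and their orbits, **tame**. Tameness imposes no uniform stability on the orbit or on its limit set.

### Results

**Theorem 1 (typical dynamics).** *Assume (H1)–(H3). There are $N\in\mathbb N$ and $\kappa>0$ such that the following holds for every $\omega\in\Omega$.*

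*(a) For all $x\in X$ and $h>0$, the set $\{s\in\mathbb R:x+sh\in E_\omega\}$ has Hausdorff dimension zero. Hence $E_\omega$ is shy (Haar null), and null for every nondegenerate Gaussian measure. Every Lyapunov stable orbit is tame.*

*(b) Among any $N+1$ tame points there are two, $x$ and $y$, such that either $x_n\ll y_n$ for all large $n$, or $\|x_n-y_n\|=O(e^{-\kappa n})$.*

Part (b) says that the typical dynamics is one-dimensional up to finite multiplicity. Fix a vector $\mathbf 1\gg0$, and write $x\preceq y$ if $x_n\le y_n+Ce^{-\kappa n}\mathbf 1$ for some $C$ and all $n$. By Dilworth's theorem, $X\setminus E_\omega$ is a union of at most $N$ chains of this preorder.

For a single map $F$, apply (b) to $x,Fx,\dots,F^Nx$. For some $p\le N$ the sequence $F^{np}x$ is eventually monotone or Cauchy, so it converges. This recovers prevalent convergence to cycles of bounded period.

**Theorem 2 (symmetry).** *Assume (H1)–(H3). Let a compact group $G$ act continuously on $X$ by order-preserving homeomorphisms commuting with every $F_\omega$. Let $x\notin E_\omega$.*

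*(a) If $G$ is connected, then $\sup_{g\in G}\|gx_n-x_n\|\to0$.*

*(b) If the action is linear, there is an open subgroup $H$ of index at most $N$ with $\sup_{g\in H}\|gx_n-x_n\|=O(e^{-\kappa n})$. If $G$ is also connected, then $H=G$.*

Next let $\mathbb P$ be an ergodic $\theta$-invariant probability measure. A **random cycle** is an ergodic $\Theta$-invariant probability measure with marginal $\mathbb P$ whose conditional measures are uniform on finite sets $C(\omega)$. Then $F_\omega C(\omega)=C(\theta\omega)$ almost surely. Its **exponent** is the almost sure value of $\lambda$.

**Theorem 3 (statistical quasi-convergence).** *Assume (H1)–(H3). For $\mathbb P$-a.e. $\omega$ and every $x\notin E_\omega$, one of the following holds.*

*(i) $\operatorname{dist}(x_n,C(\theta^n\omega))\to0$ exponentially, for some random cycle with negative exponent.*

*(ii) For every weak limit point $\mu$ of $\frac1n\sum_{i<n}\delta_{\Theta^i(\omega,x)}$, almost every ergodic component of $\mu$ is a random cycle with exponent zero.*

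*All these cycles have at most $N$ points per fibre.*

One cannot expect convergence to a single cycle in (ii). Compose the time $\pm1$ maps of $y'=y(1-y)$ on $[0,1]$, extended dissipatively to $\mathbb R$, according to fair coin tosses. Then $\log\frac y{1-y}$ is a simple random walk, and the empirical measures of $y$ accumulate at both $\delta_0$ and $\delta_1$.

Sections 5 and 6 give applications to parabolic equations (Theorems 5 and 6). They include the two unbounded-domain problems of [CGW], with almost periodicity, module containment and uniform stability removed. Our last main result shows that measure is the right notion of typicality.

**Theorem 4 (generic symmetry fails).** *There are a smooth almost periodic function $b$ and $c>0$ such that the equation*

$$u_t=\tfrac14u_{xx}+u-u^3+b(t),\qquad x\in S^1=\mathbb R/2\pi\mathbb Z,\tag{1}$$

*has $\limsup_{t\to\infty}\operatorname{osc}u(t,\cdot)\ge c$ for a residual set of initial data in $C(S^1)$.*

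By Theorems 1 and 2, $\operatorname{osc}u(t,\cdot)\to0$ exponentially for almost every initial datum of the same equation. For periodic $b$, such a residual set cannot exist [T].

Unlike the abstract theorem of [CGW], our theorems use differentiability. We do not address asymptotic phase.

## 2. Products of strongly positive operators

We use the exponential separation theorem of Poláčik and Tereščák [PT2], which is also stated in [WY, §2].

> Let $\sigma$ be a homeomorphism of a compact metric space $\Sigma$, and let $\xi\mapsto T_\xi$ be a norm-continuous family of compact strongly positive operators on $X$. Write $T^n_\xi=T_{\sigma^{n-1}\xi}\cdots T_\xi$. There are continuous families of unit vectors $v_\xi\gg0$ and functionals $\ell_\xi$ with $\ell_\xi(v_\xi)=1$, and constants $M,\gamma>0$, such that $T_\xi v_\xi$ is a positive multiple of $v_{\sigma\xi}$ and $\|T_\xi^nw\|\le Me^{-\gamma n}\|T^n_\xi v_\xi\|\,\|w\|$ for all $w\in\ker\ell_\xi$.

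Fix $\varphi\in X^*$ with $\varphi(\mathbf 1)=1$ and $\varphi>0$ on $X_+\setminus\{0\}$. To obtain one, normalize $\sum2^{-j}\varphi_j$, where $(\varphi_j)$ is weak\* dense among the positive functionals of norm at most one.

For $x,y\in K$ put

$$L_\omega(x,y)=\int_0^1DF_\omega(x+s(y-x))\,ds .$$

These operators form a norm-compact family $\mathcal L$ of compact strongly positive operators. For two orbits over $\omega$ that lie in $K$ from time $k$ on, put

$$P_{k,n}(x,y)=L_{\theta^{n-1}\omega}(x_{n-1},y_{n-1})\cdots L_{\theta^k\omega}(x_k,y_k),\qquad P_{k,n}(x)=P_{k,n}(x,x).$$

Then $y_n-x_n=P_{k,n}(x,y)(y_k-x_k)$.

**Lemma 2.1.** *There are $C_0\ge1$ and $\gamma>0$ with the following properties. Let $P,Q$ be products of elements of $\mathcal L$, with $P$ of length $n$.*

*(a) $P\mathbf 1\ge C_0^{-1}\|P\|\mathbf 1$ and $\|QP\|\ge C_0^{-1}\|Q\|\|P\|$.*

*(b) If $Pz\notin\pm\operatorname{int}X_+$, then $\|Pz\|\le C_0e^{-\gamma n}\|P\|\|z\|$.*

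*(c) For each $\eta>0$ there is $\delta>0$ such that, if $\|x_i-y_i\|\le\delta$ for $k\le i<n$, then each of $\|P_{k,n}(x,y)\|$ and $\|P_{k,n}(x)\|$ is at most $2C_0e^{\eta(n-k)}$ times the other.*

*Proof.* Apply the quoted theorem to the shift on $\Sigma=\mathcal L^{\mathbb Z}$, with $T_\xi=\xi_0$. Write $P=T^n_\xi$ and $Pv_\xi=rv'$, where $v'=v_{\sigma^n\xi}$. For every $z$,

$$\|Pz-\ell_\xi(z)\,r\,v'\|\le Ce^{-\gamma n}r\|z\|.\tag{2}$$

In particular $r\le\|P\|\le Cr$. The vectors $v_\xi$ form a compact subset of $\operatorname{int}X_+$. So there is $c>0$ such that $c\mathbf 1\le v_\xi\le c^{-1}\mathbf 1$ and $B(v_\xi,c)\subset\operatorname{int}X_+$ for all $\xi$.

Thus $P\mathbf 1\ge c^2r\mathbf 1$, which gives the first inequality in (a). Applying it twice and evaluating $\varphi(QP\mathbf 1)$ gives the second, after enlarging $C_0$.

If $Pz\notin\pm\operatorname{int}X_+$, the left side of (2) is at least $c|\ell_\xi(z)|r$. Together with (2), this gives (b).

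For (c), choose $m$ with $2C_0\le e^{\eta m}$. Products of length at most $m$ have norms bounded below. By uniform continuity, for small $\delta$, corresponding blocks of length at most $m$ in the two products have norms within a factor $2$ of each other. Cut both products into $j=\lceil (n-k)/m\rceil$ such blocks. Use submultiplicativity for one product and (a) for the other. The ratio of the norms is at most $(2C_0)^j\le2C_0e^{\eta(n-k)}$. ∎

Since $DF^k_\omega(x)\mathbf 1\gg0$, part (a) also shows that

$$\lambda(\omega,x)=\limsup_{n\to\infty}\tfrac1n\log\|P_{k,n}(x)\|$$

whenever the orbit lies in $K$ from time $k$ on. In particular $\lambda\circ\Theta=\lambda$.

## 3. Proofs of Theorems 1 and 2

### Proof of Theorem 1(a)

The idea is that the image of an ordered segment has bounded $\varphi$-length at all times. So at any one time, a bounded number of cuts divides it into short pieces.

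Fix $x$, $h>0$ and a compact interval $I$, and put $J=I+[0,1]$. Choose $m\ge1$ such that $F^n_\omega(x+sh)\in K$ for $s\in J$ and $n\ge m$. For $n\ge m$, the function

$$g_n(s)=\varphi(F^n_\omega(x+sh))$$

is continuous and strictly increasing on $J$, and bounded by $\max_K|\varphi|$. Therefore the cardinality of

$$Z_{n,j}=\{s\in J:\ j\,g_n(s)\in\mathbb Z\}$$

is bounded independently of $n$, for each $j\ge1$. Define

$$Z=\bigcup_{j\ge1}\{s:\operatorname{dist}(s,Z_{n,j})\le e^{-n/j}\text{ for infinitely many }n\}.$$

For every $a>0$ we have $\sum_n\#Z_{n,j}\,e^{-an/j}<\infty$. Hence $Z$ has Hausdorff dimension zero.

Let $s\in I\setminus Z$ and $y=x+sh$. We show that $y$ is tame. Given $\eta>0$, take $\delta$ from Lemma 2.1(c). Since $K$ is compact and $\varphi$ is strictly positive, there is $j>1/\eta$ such that

$$z,z'\in K,\quad z\le z',\quad\varphi(z'-z)\le1/j\quad\Longrightarrow\quad\|z'-z\|\le\delta .$$

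Since $s\notin Z$, there is $k\ge m$ such that $[s,s+e^{-i/j}]$ misses $Z_{i,j}$ for all $i\ge k$. So $g_i$ increases by at most $1/j$ on that interval.

For large $n$, put $t=e^{-n/j}$ and $y'=y+th$. Then $\|y_i'-y_i\|\le\delta$ for $k\le i\le n$. Also $DF^k_\omega(y)h\gg0$, so $y'_k-y_k\ge c\,t\,\mathbf 1$ with $c>0$ independent of $n$. Lemma 2.1(a) and (c) give

$$2\max_K|\varphi|\ \ge\ \varphi(y_n'-y_n)\ \ge\ c\,t\,\varphi(P_{k,n}(y,y')\mathbf 1)\ \ge\ c'\,t\,e^{-\eta n}\|P_{k,n}(y)\|.\tag{3}$$

Hence $\lambda(\omega,y)\le\eta+1/j<2\eta$. As $\eta$ is arbitrary, $y$ is tame.

If $y$ is Lyapunov stable, then (3) holds for all large $n$ with one fixed small $t>0$. So $y$ is tame in this case too.

Lebesgue measure on the segment $[0,1]h$ vanishes on every translate of $E_\omega$, so $E_\omega$ is shy. The Cameron–Martin space of a nondegenerate Gaussian measure is dense, so it contains some $h\gg0$. The conditional measures on lines parallel to this $h$ are absolutely continuous. Hence $E_\omega$ is Gaussian null. ∎

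### Good times

Call $k$ a **good time** for $x$ if

$$x_n\in K\quad\text{and}\quad\|P_{k,n}(x)\|\le C_0e^{\gamma(n-k)/2}\qquad\text{for all }n\ge k.$$

Good times will replace recurrence. The next lemma is a form of Pliss's lemma [Pl].

**Lemma 3.1.** *There is $\beta>0$, depending only on the system, such that the good times of every tame orbit have lower density at least $\beta$.*

*Proof.* Suppose the orbit lies in $K$ from time $m$ on, and put $a_n=\log\|P_{m,n}(x)\|-\gamma n/2$. By Lemma 2.1(a), $a_n-a_{n+1}\le A$ for a constant $A>0$ depending only on $\mathcal L$ and $\gamma$. By tameness, $a_k^*=\max_{n\ge k}a_n$ exists and satisfies $a_k^*\le-\gamma k/2+o(k)$.

If $a_k=a_k^*$, then $k$ is good, because $\|P_{k,n}\|\le C_0\|P_{m,n}\|/\|P_{m,k}\|$. The difference $a^*_k-a^*_{k+1}$ is at most $A$ at such times, and zero at all other times. Summing gives the claim with $\beta=\gamma/(2A)$. ∎

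The following local alternative adapts an argument used for cycles and minimal sets in [PT1, SY, WY].

**Lemma 3.2.** *Let $\kappa=\gamma/4$. There are $\rho,\delta>0$, depending only on the system, with the following property. Suppose $k$ is good for $x$, $y_n\in K$ for $n\ge k$, and $\|y_k-x_k\|\le\rho$. Then either the two orbits are eventually strongly ordered, or $\|y_n-x_n\|\le\delta e^{-\kappa(n-k)}$ for all $n\ge k$.*

*Proof.* Take $\delta$ from Lemma 2.1(c) with $\eta=\gamma/4$, and put $\rho=\delta/(2C_0^3)$. Strong order persists in time, so assume that it never occurs. If $\|y_i-x_i\|\le\delta$ for $k\le i<n$, then Lemma 2.1(b) and (c) give

$$\|y_n-x_n\|\le C_0e^{-\gamma(n-k)}\cdot2C_0e^{\gamma(n-k)/4}\cdot C_0e^{\gamma(n-k)/2}\rho=\delta e^{-\kappa(n-k)}.$$

The claim follows by induction on $n$. ∎

### Proof of Theorem 1(b)

Cover $K$ by $Q$ sets of diameter at most $\rho$, and choose $N$ with $(N+1)\beta>Q$. Consider $N+1$ tame orbits. By Lemma 3.1, there are arbitrarily large times $k$ that are good for more than $Q$ of them. At such a time, two of these lie in the same covering set. Apply Lemma 3.2 to this pair. ∎

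### Proof of Theorem 2

The Haar average $\psi(z)=\int_G\varphi(gz)\,dg$ is $G$-invariant, and $z<z'$ implies $\psi(z)<\psi(z')$. Hence no two points of a $G$-orbit are strongly ordered.

Choose a neighbourhood $U$ of the identity such that $\|gz-z\|\le\rho$ for $g\in U$ and $z\in K$. Since $Gx$ is compact, the orbits of all its points lie in $K$ from a common time on. Applying Lemma 3.2 at a later good time for $x$ gives

$$\sup_{g\in U}\|gx_n-x_n\|=O(e^{-\kappa n}).\tag{4}$$

(a) Every limit point of $(x_n)$ is fixed by $U$, and $U$ generates $G$. Compactness of $G$ and $K$ gives the assertion.

(b) By uniform boundedness, $\sup_g\|g\|<\infty$. So

$$H=\{g:\|gx_n-x_n\|=O(e^{-\kappa n})\}$$

is a subgroup. It contains $U$, so it is open and therefore compact. Covering it by finitely many translates of $U$ and using (4) makes the estimate uniform on $H$.

Every point $gx$ is tame, since $DF^n_\omega(gx)=g\,DF^n_\omega(x)\,g^{-1}$. By Theorem 1(b), among any $N+1$ elements of $G$ there are two with $g^{-1}g'\in H$. So $H$ has index at most $N$. ∎

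## 4. Proof of Theorem 3

By (H3), every invariant probability measure is carried by $\Omega\times K$. If such a measure $\nu$ has marginal $\mathbb P$, then $(F_\omega)_*\nu_\omega=\nu_{\theta\omega}$ almost surely, because $\theta$ is invertible.

**Step 1. An ergodic $\nu$ with marginal $\mathbb P$ and exponent $\le0$ is a random cycle with at most $N$ points.** For negative exponents, atomicity is a classical phenomenon [LJ, RW]. Here the order also handles exponent zero.

The function $\Phi(\omega,x)=\nu_\omega\{z:z\ll x\}$ is nondecreasing along almost every orbit, so it is $\nu$-a.e. constant. Fix a typical $\omega$, and suppose $\operatorname{supp}\nu_\omega$ contains two strongly ordered points. Then there are balls $B\ll B'$ of positive $\nu_\omega$-measure. For $x\in B$ and $y\in B'$,

$$\Phi(\omega,y)\ge\Phi(\omega,x)+\nu_\omega\{z\in B:z\not\ll x\}.$$

Hence $z\ll x$ for almost every $(z,x)\in B\times B$. By symmetry also $x\ll z$, which is absurd. So almost every $\operatorname{supp}\nu_\omega$ contains no strongly ordered pair.

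The measure $\int\delta_\omega\otimes\nu_\omega^{\otimes(N+1)}\,d\mathbb P$ is invariant under the diagonal dynamics. Almost every tuple $(x^0,\dots,x^N)$ consists of tame points whose orbits are never strongly ordered. By Theorem 1(b), the bounded function $\min_{i<j}\|x^i-x^j\|$ tends to zero along almost every orbit. By invariance it vanishes almost everywhere. Thus $\operatorname{supp}\nu_\omega$ has at most $N$ points.

Finally, $\nu_\omega(\{x\})$ is nondecreasing along orbits, hence a.e. constant. So the weights are equal.

**Step 2. There are at most countably many random cycles with negative exponent.** Call these cycles sinks.

If $\lambda(\omega,x)<0$, then $x$ has a neighbourhood $B$ with $\operatorname{diam}F^n_\omega B\to0$ exponentially. This follows from the induction in Lemma 3.2, using Lemma 2.1(c) with $\eta=|\lambda|/3$ and the bound $\|P_{k,n}(x)\|\le Ce^{-2\eta(n-k)}$. Lemma 2.1(b) is not needed here.

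Let $(B_j)$ be a countable base of open balls of $X$. For each sink $\nu$, choose an invariant set $\Omega_\nu$ of full measure on which $F_\omega C(\omega)=C(\theta\omega)$ and every point of $\{\omega\}\times C(\omega)$ is generic for $\nu$. Put

$$A_{j,\nu}=\{\omega\in\Omega_\nu:\ C(\omega)\cap B_j\neq\emptyset,\ \operatorname{diam}F^n_\omega B_j\to0\text{ exponentially}\}.$$

Each sink has $\mathbb P(A_{j,\nu})>0$ for some $j$, and then $\nu(A_{j,\nu}\times B_j)>0$. For fixed $j$, the sets $A_{j,\nu}$ of different sinks are disjoint, since asymptotic orbits cannot be generic for different measures. This proves countability.

**Step 3. Conclusion.** Fix a countable dense set $\mathcal D\subset C(\Omega)$. Take $\omega$ for which the Birkhoff averages of all $\psi\in\mathcal D$, and of all $|1_{A_{j,\nu}}-\psi|$, converge to their integrals. These $\omega$ have full measure. Let $x\notin E_\omega$, and let $\mu$ be the limit of the empirical measures along a sequence $n_i$. Then $\mu$ is invariant. It has marginal $\mathbb P$, and so do almost all of its ergodic components.

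Suppose first that $\mu(\lambda<0)>0$. By Steps 1 and 2, $\mu\ge c\nu$ for some sink $\nu$ and some $c>0$. So $\mu(A\times B_j)>0$ for some $A=A_{j,\nu}$. Let $\zeta(z)=\min\{1,\operatorname{dist}(z,X\setminus B_j)\}$. Approximating $1_A$ in $L^1(\mathbb P)$ by elements of $\mathcal D$ gives

$$\frac1{n_i}\sum_{n<n_i}1_A(\theta^n\omega)\,\zeta(x_n)\longrightarrow\int1_A\,\zeta\,d\mu>0 .$$

So the orbit visits $A\times B_j$, and (i) holds.

Otherwise $\lambda\ge0$ $\mu$-a.e., for every limit $\mu$. Put $\psi_m(\omega,x)=\log\|DF_\omega^m(x)\|$, a continuous function. For each sufficiently large $r$, Lemma 2.1(a) and tameness give

$$\sum_{i<l}\psi_m(\Theta^{r+im}(\omega,x))\le\log\|P_{r,r+lm}(x)\|+l\log C_0\le l\log C_0+o(l).$$

Averaging over $m$ consecutive values of $r$ yields $\int\psi_m\,d\mu\le\log C_0$. By Kingman's theorem,

$$\int\lambda\,d\mu=\lim_{m\to\infty}\frac1m\int\psi_m\,d\mu\le0 .$$

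Thus $\lambda=0$ $\mu$-a.e., and Step 1 gives (ii). ∎

## 5. Parabolic equations on bounded domains

Consider

$$u_t=\Delta u+f(t,x,u).\tag{5}$$

In Sections 5 and 6, $f$ is $C^2$, and $f$ and its derivatives of order at most two are bounded when $u$ is bounded. Nothing else is assumed about the dependence on $t$.

Let $D\subset\mathbb R^d$ be a smooth bounded domain, with Neumann or Dirichlet conditions. In this section assume also that $uf\le-1$ for $|u|\ge M_0$.

Let $\Omega$ be the $C^1_{\rm loc}$-closure of the time translates of $f$. Take $X=C(\overline D)$ in the Neumann case, and a fractional power space embedded in $C^1(\overline D)$ in the Dirichlet case. Parabolic regularity, the strong maximum principle and the Hopf lemma give (H1)–(H3) for the time-one maps [He, SY]. The same is true on the circle. So Theorems 1–3 apply.

**Theorem 5.** *Let $u$ be a tame solution. By Theorem 1, this includes almost every solution and every Lyapunov stable solution.*

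*(a) If $D$ and $f$ are invariant under a closed connected group $G\subset SO(d)$, then $\sup_{g,x}|u(t,gx)-u(t,x)|\to0$ exponentially.*

*(b) If $D$ is convex, $f=f(t,u)$, and the boundary condition is Neumann, then $\|\nabla u(t)\|_\infty\to0$ exponentially.*

*Proof.* Part (a) is Theorem 2(b) at integer times. Other times follow by Lipschitz dependence on the data.

For (b), let $a=f_u(t,u)$, and let $v$ solve $v_t=\Delta v+av$ with Neumann conditions and $v(0)=1$. Tameness gives $\|v(n)\|_\infty\le e^{o(n)}$. Put $w=\nabla u/v$ and $M_n=\max|w(n,\cdot)|$. It suffices to prove $M_{n+2}^2\le(1-c)M_n^2$ for all $n\ge1$, with some fixed $c>0$.

Each component of $\nabla u$ solves the same differential equation as $v$. So $Y=v(M_n^2-|w|^2)$ satisfies

$$Y_t-\Delta Y-aY=2v|\nabla w|^2,\qquad Y(n)\ge0,\qquad\partial_{\mathbf n}Y=-v^{-1}\partial_{\mathbf n}|\nabla u|^2\ge0 .$$

The boundary inequality is the convexity inequality of Casten–Holland [CH] and Matano [M]. Thus $Y\ge0$ for $t\ge n$.

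Since $a$ is bounded, the kernel of the linearized equation over time lags in $[1,3]$ lies between two positive constants, by comparison with the Neumann heat kernel. It follows that $\max v/\min v$ on $[n,n+2]\times\overline D$ is bounded independently of $n$. By comparison and Duhamel's formula, it also follows that

$$Y(n+2,x)\ge c\int_DY(\tau)\quad(n\le\tau\le n+1),\qquad Y(n+2,x)\ge c\int_n^{n+1}\!\!\int_Dv|\nabla w|^2 .$$

Dividing by $v$ and combining, we get

$$M_n^2-|w(n+2,x)|^2\ge c'\int_n^{n+1}\!\!\int_D\big(M_n^2-|w|^2+|\nabla w|^2\big).$$

The field $w$ is tangent to $\partial D$, and no nonzero constant field has this property. By Rellich's theorem, $\int_D|w|^2\le C\int_D|\nabla w|^2$. Since $|w|\le M_n$, the right side above is at least $c''M_n^2$. ∎

## 6. The whole space

Now consider bounded solutions of (5) on $[0,\infty)\times\mathbb R^d$. Compactness and strong positivity both fail, so we argue directly.

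Let $U(t,\tau)$ be the evolution operator of the linearized equation

$$z_t=\Delta z+az,\qquad a=f_u(t,x,u(t,x)),\qquad|a|\le A.\tag{6}$$

Its kernel is within a factor $e^{A(t-\tau)}$ of the heat kernel. In this section, call $u$ **tame** if

$$\sup_{|x|\le n^2}\,[U(n,0)1](x)\le e^{o(n)}.$$

Replacing $1$ by any $h$ with $c(1+|x|)^{-k}\le h\le C(1+|x|)^k$ gives an equivalent condition. Indeed, $h$ and $1$ differ by a factor polynomial in $n$ on $|y|\le2n^2$. The data on $|y|>2n^2$ contribute only $O(e^{An-cn^3})$.

**Theorem 6.**

*(a) Every bounded solution that is Lyapunov stable in $L^\infty$ is tame. Let $u_0,h$ be bounded and continuous, with $h\ge c(1+|x|)^{-k}$ for some $c,k>0$. Then for a.e. $s$, the solution starting from $u_0+sh$ is tame whenever it is global and bounded.*

*(b) Let $f$ be invariant under a closed connected $G\subset SO(d)$. Assume $f(t,x,0)=0$, and $f_u\le-\alpha<0$ for $|x|\ge R$, $|u|\le\varepsilon_0$. If $u$ is tame and $|u|\le\varepsilon_0$ for $|x|\ge R$ and large $t$, then $\sup_{g,x}|u(t,gx)-u(t,x)|\to0$ exponentially.*

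*(c) Let $d=1$, $f=f(t,u)$, and let $u$ be tame. Assume that, for some Lipschitz function $\xi$ and all large $t$, we have $f_u(t,u(t,x))\le-\alpha<0$ when $|x-\xi(t)|\ge R$. If*

$$\liminf_{t\to\infty}\int_{|x-\xi(t)|\le R}(u_x)^+dx>0,$$

*then $\|(u_x)^-(t)\|_\infty\to0$ exponentially. The same holds with the signs exchanged.*

Thus a tame front of bounded width between stable states becomes monotone. A persistent pulse, for which both integrals stay bounded below, is never tame.

The proof rests on cancellation between positive and negative parts, an idea used for exponential separation in [HPS]. We combine it with Hölder's inequality.

**Lemma 6.1.** *Let $u$ be tame. Suppose $a\le-\alpha$ for $|x-\xi(t)|\ge R$ and $t\ge n_0$, where $\xi:[0,\infty)\to\mathbb R^d$ is Lipschitz. There is $R_1\ge R$ such that the following holds for the balls $B_n=B(\xi(n),R_1)$. If $z$ solves (6) for $t\ge n_0$, $|z|\le C(1+|x|)$, and for some $\Lambda>0$*

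$$\int_{B_n}z^-(n)\le\Lambda\int_{B_n}z^+(n)\qquad(n\ge n_0),$$

*then $\sup_{|x|\le n^2}z^-(n,x)\to0$ exponentially.*

*Proof.* Let $k_n(x,y)$ be the kernel of $U(n+1,n)$, and let $\chi_n$ be the indicator of $B_n\times B_n$. By the Feynman–Kac formula, $\int k_n(1-\chi_n)\,dy$ is the total weight of the Brownian paths from $x$ that have at least one endpoint outside $B_n$.

Put $R'=R+\operatorname{Lip}\xi$. Such a path either avoids $B(\xi(n),R')$ and has weight at most $e^{-\alpha}$, or has diameter at least $R_1-R'$. Hence, uniformly in $n$ and $x$,

$$\int k_n(1-\chi_n)\,dy\le e^{-\alpha}+o(1)\qquad(R_1\to\infty).$$

Fix $R_1$ large and $\varepsilon\in(0,1)$ small, so that

$$q:=\sup_{n\ge n_0,\,x}\int k_n\,(1-\chi_n+\varepsilon\chi_n)\,dy<1.$$

On $B_n\times B_n$ we have $0<c_1\le k_n\le c_2$, uniformly in $n$. So for $x\in B_n$,

$$\int k_n\,z^+(n)\,dy\ge\frac{c_1}{\Lambda c_2}\int_{B_n}k_n\,z^-(n)\,dy .$$

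Choose $p\in(0,\frac12]$ with $1-\varepsilon^p\le c_1/(\Lambda c_2)$. Since $z(n+1)=\int k_n(z^+(n)-z^-(n))\,dy$, we obtain, for every $x$,

$$z^-(n+1,x)\le\int k_n\,(1-\chi_n+\varepsilon\chi_n)^p\,z^-(n,y)\,dy.$$

Let $V(t)=U(t,0)(1+|\cdot|)^2$. Hölder's inequality gives

$$\int k_n\,(1-\chi_n+\varepsilon\chi_n)^p\,V(n)^{1-p}\,dy\le q^p\,V(n+1)^{1-p}.$$

Also $z^-(n_0)\le CV(n_0)^{1-p}$, because $V(n_0)\ge c(1+|x|)^2$. By induction,

$$z^-(n)\le Cq^{p(n-n_0)}V(n)^{1-p}.$$

By tameness, $V(n,x)\le e^{o(n)}$ for $|x|\le n^2$. ∎

*Proof of Theorem 6.* (a) Suppose $u$ is stable, and let $\eta>0$. For small $s>0$, let $\tilde u$ start from $u(0)+s$. Then $\tilde u-u$ solves a linear equation whose potential differs from $a$ by at most $\eta$. So $se^{-\eta t}U(t,0)1\le\tilde u-u\le C$. As $\eta$ is arbitrary, $u$ is tame.

By comparison, the parameters $s$ for which the solution $u^s$ starting from $u_0+sh$ is global and bounded form an interval. On each compact subinterval $J$ there is a common bound $|u^s|\le M$. The function $v^s=\partial_su^s=U^s(t,0)h$ is positive and satisfies $\int_Jv^s(t,x)\,ds\le2M$. By Fubini's theorem, for a.e. $s\in J$,

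$$\sum_n n^{-2d-2}\int_{n-1}^n\int_{|x|\le n^2+1}v^s\,dx\,dt<\infty .$$

The local $L^1$–$L^\infty$ estimate for (6) then gives $v^s(n,x)=O(n^{2d+2})$ on $|x|\le n^2$. So $u^s$ is tame.

(b) For $S$ in the Lie algebra of $G$, the function $z=Sx\cdot\nabla u$ solves (6) and grows at most linearly for $t\ge1$. Its integral over every ball centred at $0$ vanishes. Apply Lemma 6.1 to $\pm z$, with $\xi=0$ and $\Lambda=1$, for $S$ in a basis of the Lie algebra.

Every $g\in G$ equals $e^S$ with $S$ in a fixed bounded set. Integrating along $e^{\tau S}x$, $0\le\tau\le1$, gives the claim at time $n$ for $|x|\le n^2$. For $|x|>n^2$, use the comparison bound

$$|u(t,x)|\le\varepsilon_0e^{-\alpha(t-n_0)}+\varepsilon_0e^{-\sqrt\alpha(|x|-R)}\qquad(|x|\ge R,\ t\ge n_0).$$

Noninteger times follow as in Theorem 5.

(c) The function $z=u_x$ solves (6) and is bounded for $t\ge1$. So the lower bound on $\int z^+$ gives the hypothesis of Lemma 6.1, which handles $|x|\le n^2$.

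Since $|\xi(t)|=O(t)$, the Feynman–Kac formula gives $|z(n,x)|\le Ce^{-\alpha n}+Ce^{An-cn^3}$ for $|x|>n^2$. Finally, $z^-(t)\le U(t,n)z^-(n)$ covers noninteger times. ∎

## 7. Proof of Theorem 4

We obtain $b$ as a limit of periodic functions, in the spirit of the Millionshchikov–Vinograd examples. At each stage, the equation for homogeneous solutions,

$$y'=y-y^3+b(t),\tag{7}$$

has a strongly repelling periodic solution that at some time nearly touches both attracting ones. Very small changes of $b$ can then steer any solution onto the threshold between the attractors.

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. A **kick** of size $\sigma$ at time $\tau$ adds $\sigma\chi(t-\tau)$ to the forcing. All forcings below are bounded by $B=18\|\chi\|_\infty$. Fix $M>1$ with $M^3-M>B$, so that $[-M,M]$ is positively invariant and absorbing for (7). Fix $c>0$ with $6Mc+3c^2\le\frac1{10}$.

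### Pinched forcings

Suppose $b$ is smooth and $T$-periodic, and (7) has a $T$-periodic solution $p$ with

$$\frac1T\int_0^T(1-3p^2)\,dt>\frac12.\tag{8}$$

Since $p$ repels, there are $T$-periodic solutions $q^-<p<q^+$.

There are no others. Indeed, distinct periodic solutions satisfy $\int_0^T(1-y_i^2-y_iy_j-y_j^2)=0$. Subtracting two such identities gives $\int_0^T(y_2-y_3)(y_1+y_2+y_3)=0$. A fourth solution would then give $\int_0^T(y_2-y_3)(y_1-y_4)=0$, which is impossible because the integrand never vanishes. Consequently every solution above $p$ converges to $q^+$, and every solution below $p$ converges to $q^-$.

Call $b$ **$\delta$-pinched** if (8) holds and $q^+(\tau)-q^-(\tau)<\delta$ for some $\tau$. Call such $\tau$ pinch times, and consider only those in one fixed class modulo $T$. Comparison with (7) gives:

**(P)** For any solution of (1) or (7) whose forcing eventually equals $b$, we have $\|u(\tau)-p(\tau)\|_\infty<\delta$ at all sufficiently late pinch times.

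We also have:

**(K)** If $\|u(\tau)-p(\tau)\|_\infty\le\delta$, a kick of size $3\delta$ at time $\tau$ makes $u(\tau+1)>p(\tau+1)$ everywhere. A kick of size $-3\delta$ makes $u(\tau+1)<p(\tau+1)$.

By comparison, it suffices to prove (K) for (7). For the positive kick, $z=y-p$ satisfies $z'=a(t)z+3\delta\chi$ with $a\le1$. Once positive, $z$ stays positive. If $z\le0$ throughout $[\tau,\tau+1]$, then $z'\ge z+3\delta\chi$. This gives $z(\tau+1)\ge(3-e)\delta>0$, a contradiction. The negative kick is symmetric.

**Lemma 7.1.** *Let $b$ be $T$-periodic and $\delta$-pinched, with $\|b\|_\infty+3\delta\|\chi\|_\infty\le B$. Let $W\subset C(S^1)$ be open and nonempty. There are a multiple $T'>T$ of $T$ and three disjointly supported kicks in $(T,T')$, of size at most $3\delta$ in absolute value, with the following properties. Repeating these kicks with period $T'$ gives a $\delta/2$-pinched forcing $b'$. For this forcing, some solution starting in $W$ has $\operatorname{osc}u(t)>c$ at some $t\in(T,T')$.*

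*Proof.* **First kick.** Pick $u_*\in W$. Kick with size $\sigma\in[-3\delta,3\delta]$ at a late pinch time $\tau_1>T$, and put $t_1=\tau_1+1$. For $t\ge t_1$, the function $p$ is still a solution.

Consider the values of $\sigma$ for which the solution from $u_*$ is eventually strictly above $p$, and those for which it is eventually strictly below $p$. These are disjoint relatively open sets, and both are nonempty by (P) and (K). Fix a $\sigma$ in neither set.

*Claim: for this forcing, some solution starting in $W$ has $\operatorname{osc}u(t_2)>c$ at some $t_2>t_1$.*

Suppose not. Let $W^+$ and $W^-$ be the disjoint open sets of data in $W$ whose solutions are eventually strictly above and strictly below $p$. Let $W^0$ be the rest of $W$, so $u_*\in W^0$. For data in $W^0$, the function $u(t)-p(t)$ has a zero for each $t\ge t_1$. Therefore $|u-p|\le c$ for $t\ge t_1$.

Take two solutions $u,\tilde u$ with data in $W^0$, and put

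$$\zeta=(\tilde u-u)\exp\Big(-\int_{t_1}^t(1-3p^2)\Big).$$

Then $\zeta_t=\frac14\zeta_{xx}+r\zeta$ with $|r|\le\frac1{10}$. Let $L(t)$ and $H(t)$ be the $L^2$ norms of the components of $\zeta$ in $\operatorname{span}\{1,\cos x,\sin x\}$ and in its orthogonal complement. Then

$$\tfrac12(L^2)'\ge-\tfrac14L^2-\tfrac1{10}L(L+H),\qquad\tfrac12(H^2)'\le-H^2+\tfrac1{10}H(L+H).$$

Suppose $L(t_1)>H(t_1)$. While $L\ge H$, we have $L'\ge-\frac9{20}L$, so $L$ stays positive. At a first time with $L=H$ we would have $\frac12(L^2-H^2)'\ge\frac7{20}L^2>0$, which is impossible. So $L(t)\ge L(t_1)e^{-9(t-t_1)/20}$ for all $t\ge t_1$. By (8), $\tilde u-u$ is then unbounded, a contradiction. Thus

$$L(t_1)\le H(t_1)\quad\text{for every pair of data in }W^0.\tag{9}$$

Let $\Psi$ be the solution map from time $0$ to time $t_1$. The derivative $D\Psi(u_*)$ has dense range in $C(S^1)$. Indeed, a measure annihilating the range is the final datum of a solution of the adjoint linearized equation that vanishes at time $0$. That measure is zero, by backward uniqueness for the heat equation with a bounded potential [LM].

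We can therefore choose $h_0,h_1\in C(S^1)$ such that, for all small $s=(s_0,s_1)$,

$$\|\Psi(u_*+s_0h_0+s_1h_1)-\Psi(u_*)-s_0-s_1\cos x\|_\infty\le|s|/10 .$$

For $s\ne0$, the difference of these two values of $\Psi$ has $L>H$. By (9), a small punctured disc of parameters $s$ gives data in $W^+\cup W^-$.

When $s_1=0$, the difference has the sign of $s_0$. Since $u_*\in W^0$, comparison shows that the datum lies in $W^+$ for $s_0>0$ and in $W^-$ for $s_0<0$. This contradicts the connectedness of the punctured disc, and proves the claim.

**Second kick.** Let $y_-\le y\le y_+$ solve (7), with the kicked forcing, from the initial values $-M$, $p(0)$, $M$. At a late pinch time after $t_2$, apply a kick of size $3\delta$. By (P) and (K), all three solutions then lie above $p$. So they converge to $q^+$.

**Third kick.** Choose a later pinch time $\tau_3$ at which $y_+-y_-<\delta/2$ and $|y-p|<\delta$. By (K) and continuity, some kick of size in $[-3\delta,3\delta]$ at $\tau_3$ gives $y(\tau_3+1)=p(\tau_3+1)$. From then on $y=p$.

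Let $T'$ be a large multiple of $T$, and extend the forcing periodically from $[0,T']$. Then $y(T')=p(0)=y(0)$, so $y$ is a periodic solution. It satisfies (8) with period $T'$ if $T'$ is large enough. The two other periodic solutions start in $[-M,M]$, so they lie between $y_-$ and $y_+$. Hence they differ by less than $\delta/2$ at $\tau_3$. ∎

### The limit

Start with $b_0=0$, $T_0=1$, $p=0$ and $q^\pm=\pm1$. This forcing is $3$-pinched. Let $(W_k)$ list a countable base of nonempty open sets of $C(S^1)$, each repeated infinitely often.

Apply Lemma 7.1 successively, with $\delta=3\cdot2^{-k}$ and $W=W_k$, to obtain $b_{k+1}$ and $T_{k+1}$. For every $j\ge0$,

$$\|b_{k+1}^{(j)}-b_k^{(j)}\|_\infty\le9\cdot2^{-k}\|\chi^{(j)}\|_\infty .$$

So the bound $B$ is respected at every step, and $b_k$ converges uniformly, with all derivatives, to a smooth almost periodic function $b$. Moreover $T_k\to\infty$, and $b=b_{k+1}$ on $[0,T_{k+1}]$.

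For this $b$ and every $m$, the set of data with $\operatorname{osc}u(t)>c$ for some $t>m$ is open. It meets every basic open set, so it is dense. The intersection of these sets over $m\in\mathbb N$ is the required residual set. ∎
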